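# Boundedness of Varieties of Small Codimension with a Torus Action

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X^n\subset\mathbf P^N$ be a nonsingular projective variety of degree $d$. Every nonsingular $n$-fold has embeddings of arbitrarily large degree in $\mathbf P^{2n+1}$. If $N\le 2n$, however, $X$ meets its translates, and the self-intersection formula expresses $d^2$ linearly in Chern numbers. For large $d$ this should force the canonical class to be positive. The basic result is due to G. Ellingsrud and C. Peskine:

**Ellingsrud–Peskine Theorem** [EP]. *The nonsingular surfaces in $\mathbf P^4$ that are not of general type have bounded degree.*

The expected generalization (see [Sc] and the introduction of [AT]) is:

**Schneider's Conjecture.** *For every $n$, the nonsingular $n$-folds in $\mathbf P^{2n}$ that are not of general type have bounded degree.*

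Say that $X\subset\mathbf P^N$ *has a torus action* if some one-parameter subgroup $\mathbf C^*\to GL_{N+1}$ preserves $X$ and acts nontrivially on it. Such a variety is uniruled, so it is not of general type. We settle the conjecture for these varieties in every dimension:

**Theorem 4.1.** *For every $n\ge1$ there is a number $d_0(n)$ with the following property. If $X^n\subset\mathbf P^N$ is a nonsingular variety with a torus action and $N\le2n$, then $\deg X\le d_0(n)$.*

Nothing is assumed about the weights or the fixed locus. The statement is false for $N=2n+1$ (Example 5.3). We do not prove the conjecture for varieties without a torus action, and we do not compute $d_0(n)$.

The main difficulty is that the weights, and with them the degrees of the orbits, are not bounded in advance. We take a sequence of varieties whose degrees tend to infinity and rescale the weights to lie in $[0,1]$. In the limit they collect into clusters, and each cluster determines a linear subspace of $\mathbf P^N$. The equivariant intersection numbers of the ramification divisor converge to the coefficients of a rational function with poles at the clusters. We show that a pole of high order forces its cluster to contain many weights, and that in total at least $2n+2$ weights are needed.

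The linear subspaces can meet $X$ in very singular sets. The main geometric lemma is therefore a numerical form of Barth's theorem with no hypothesis on singularities:

**Proposition 2.5.** *Let $Y^q\subset\mathbf P^M$ be any variety with $M\le2q-2$. Then every Cartier divisor on $Y$ is numerically equivalent to a rational multiple of the hyperplane class.*

### Historical background

The theorem of Ellingsrud and Peskine was extended to threefolds in $\mathbf P^5$ by R. Braun, G. Ottaviani, M. Schneider and F.-O. Schreyer [BOSS]. Schneider [Sc] proved the conjecture for $N\le 2n-2$, where the Picard group is cyclic. For $N=2n-1$ and $N=2n$ the Picard group need not be cyclic, and in higher dimensions only special cases have been treated. P. Ionescu and M. Toma [IT] bounded certain families of scrolls and fibrations. L. Fania and G. Ottaviani [FO] considered fourfolds in $\mathbf P^7$, and M. Aprodu and M. Toma [AT] bounded some rationally connected threefolds in $\mathbf P^6$. For hypersurfaces, Theorem 4.1 follows from the finiteness theorem of H. Matsumura and P. Monsky [MM]. To our knowledge it is new for $N=2n-1$, $n\ge4$, and for $N=2n$, $n\ge 3$.

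Several ingredients are borrowed. Lemma 2.2 is the positivity argument of [Sc]. The proof of Proposition 2.5 adapts R. Hartshorne's proof [Ha] of Barth's theorem [Ba]. The trees of Section 3 are a simple equivariant version of the Stückrad–Vogel intersection algorithm [SV]. The generating functions are algebraic counterparts of Duistermaat–Heckman measures [DH].

### Conventions and basic terminology

1. We work over $\mathbf C$. Varieties are reduced, irreducible and projective. A superscript, as in $Y^q$, gives the dimension.

2. $H$ is the hyperplane class, $K_X$ is the canonical class, and $\mathcal N$ is the normal bundle of $X$ in $\mathbf P^N$. We put $e=N-n$.

3. $G=\mathbf C^*$. A *weight section* of a $G$-linearized line bundle is a section that is an eigenvector for $G$.

4. Ordinary intersection theory is as in [Fu], and equivariant intersection theory is as in [EG] and [Br].

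5. The symbols $O(\cdot)$ and $o(\cdot)$ refer to the sequence of varieties fixed in 3.5.

## 2. The ramification divisor

### Definition and basic properties

Let $X^n\subset\mathbf P^N$ be a nonsingular variety of degree $d$, with $N\le2n$. Put $Q=\mathcal N(-1)$. There is an exact sequence
$$0\to Q^*\to\mathcal O_X^{N+1}\to\mathcal P\to0,$$
where $\mathcal P$ is the bundle of first order principal parts of $\mathcal O_X(1)$. Thus $Q$ is the pullback of the universal quotient bundle by the Gauss map. The class
$$L=c_1(Q)=c_1(\mathcal P)=K_X+(n+1)H$$
is the class of the ramification divisor of a generic projection to $\mathbf P^n$. The line bundle $\det\mathcal P$ is generated by the exterior products of $n+1$ coordinates, so $L$ is base point free.

For a subvariety $Y^q\subset X$ put
$$b_j(Y)=L^j\cdot H^{q-j}\cdot Y\quad(0\le j\le q),\qquad b_j(Y)=0\quad(j>q).$$
These numbers are nonnegative. We write $b_j$ for $b_j(X)$, so that $b_0=d$.

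We need D. Mumford's theorem on the double-point divisor:

**Theorem 2.1** ([BM]; see also [Il, Proposition 2.2]). *The class $(d-n-2)H-K_X=(d-1)H-L$ is base point free.*

In particular,
$$b_1(Y)\le d\,b_0(Y)\quad\text{for every subvariety }Y\subset X.\tag{2.1}$$

**Lemma 2.2.** *If $i+j\le n$ then $0\le c_j(Q)\cdot L^i\cdot H^{n-i-j}\le b_{i+j}$. Moreover, $d^2\le b_0+\dots+b_n$.*

*Proof.* The class $L^iH^{n-i-j}$ is represented by an effective cycle. By Pieri's formula, both $c_j(Q)$ and $c_1(Q)^j-c_j(Q)$ are pullbacks of sums of Schubert classes. These have nonnegative degree on effective cycles, which proves the first statement.

The self-intersection formula gives $dH^e=c_e(\mathcal N)=\sum_jc_j(Q)H^{e-j}$. Since $e\le n$, we may multiply by $H^{n-e}$ to obtain the second statement. ∎

**Lemma 2.3.** *Let $\Lambda\subset X$ be a linear space of dimension $r$, where $1\le r\le n-1$. Then $b_r(\Lambda)\le b_{r-1}$.*

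*Proof.* By adjunction, $L|_\Lambda=(n-r)H-c_1(N_{\Lambda/X})$. Blow up $\Lambda$ in $X$ and let $E$ be the exceptional divisor. Since $H-E$ is base point free,
$$
\begin{aligned}
0&\le(H-E)^{n-r+1}\cdot L^{r-1}\\
&=b_{r-1}-L^{r-1}\cdot\big((n-r+1)H-c_1(N_{\Lambda/X})\big)\cdot\Lambda\\
&=b_{r-1}-b_{r-1}(\Lambda)-b_r(\Lambda).
\end{aligned}
$$
∎

### Divisors on singular varieties of small codimension

We use the following form of the Hodge index theorem:

**Theorem 2.4** [Kl, Chapter I, §4]. *Let $Y^q$ be a variety with $q\ge2$, let $H$ be ample, and let $D$ be a Cartier divisor. If $D\cdot H^{q-1}=D^2\cdot H^{q-2}=0$, then $D$ is numerically trivial.*

**Proposition 2.5.** *Let $Y^q\subset\mathbf P^M$ be any variety with $M\le2q-2$. Then every Cartier divisor on $Y$ is numerically equivalent to a rational multiple of the hyperplane class.*

*Proof.* Let $\Delta:\mathbf P^M\to\mathbf P^M\times\mathbf P^M$ be the diagonal. The inverse image of $Y\times Y$ under $\Delta$ is $Y$, so the refined Gysin map gives a class
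$$\gamma=\Delta^![Y\times Y]\in A_{2q-M}(Y).$$
Let $D$ be a Cartier divisor on $Y$, and put $a_i=D^i\cdot H^{q-i}$. Gysin maps commute with Chern classes and with proper pushforward [Fu, Theorem 6.2 and Proposition 6.3]. So, for $i+j\le2$, the product in $\mathbf P^M$ of the images of $D^i\cap[Y]$ and $D^j\cap[Y]$ is the image of $D^{i+j}\cap\gamma$. Since $2q-M\ge2$, we can take degrees:
$$a_ia_j=\deg\big(D^{i+j}\cdot H^{2q-M-i-j}\cap\gamma\big).$$
The right side depends only on $i+j$, so $a_1^2=a_0a_2$. Therefore $a_0D-a_1H$ satisfies the hypotheses of Theorem 2.4. ∎

## 3. Limits of weights

### Equivariant intersection numbers

Let $t$ be the equivariant parameter. Let $Y$ be a $G$-variety and let $s$ be a nonzero section of weight $w$ of a linearized line bundle $\mathcal M$. We choose the sign of weights so that
$$c_1^G(\mathcal M)\cap[Y]=[\operatorname{div}s]+wt\,[Y];\tag{3.1}$$
see [Br, §2]. If $Y$ is a point, the divisor is zero.

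Suppose now that $X$ is nondegenerate and has a torus action. Choose coordinates $x_0,\dots,x_N$ that are weight sections. Their weights are not all equal. After twisting by a character we may assume that the smallest weight is $0$.

From now on we substitute for $t$ the reciprocal of the largest weight, and we use the word *weight* for the resulting number $wt$. Thus $t$ disappears from (3.1), equivariant integrals are rational numbers, and the coordinates have weights
$$0=w_0\le w_1\le\dots\le w_N=1.$$
The bundle $\det\mathcal P$ is generated by weight sections with weights in $[0,n+1]$. Put
$$\xi=c_1^G(\mathcal O(1)),\qquad\eta=c_1^G(\det\mathcal P),\qquad\Pi(z)=\prod_{i=0}^N(z-w_i).$$
On $\mathbf P^N$ we have $\Pi(\xi)=0$. For a homogeneous class $\alpha$, the integral $\int_Y\alpha$ vanishes if $\deg\alpha<\dim Y$, and it is the ordinary intersection number if $\deg\alpha=\dim Y$.

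**Definition 3.1.** Let $Z$ be a $G$-variety and let $\mathcal S$ be a finite set of weight sections of a linearized line bundle $\mathcal M$. An *$\mathcal S$-tree* is a rooted tree whose nodes are invariant subvarieties of $Z$. The root is $Z$, and each node $Y$ is treated as follows.

1. If all members of $\mathcal S$ vanish on $Y$, then $Y$ is called *terminal* and has no children.
2. Otherwise choose $s\in\mathcal S$ not vanishing identically on $Y$, and call its weight $w_Y$. The children of $Y$ are the components of $\operatorname{div}(s|_Y)$.

A subvariety may occur at several nodes. The *multiplicity* $m_Y$ of a node is the product of the multiplicities of the components along the path from the root to $Y$. The *depth* of $Y$ is $\dim Z-\dim Y$.

The cycle of nodes of depth $j+1$ is obtained by intersecting $c_1(\mathcal M)$ with the cycle of nonterminal nodes of depth $j$. Hence, if $\mathcal M$ and $D_1,\dots,D_q$ are nef,
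$$\sum_{\dim Y=q}m_Y\,(D_1\cdots D_q\cdot Y)\le c_1(\mathcal M)^{\dim Z-q}\cdot D_1\cdots D_q\cdot Z.\tag{3.2}$$
Equality holds if $\mathcal S$ generates $\mathcal M$, since there are then no terminal nodes.

**Lemma 3.2.** *Suppose that $\mathcal S$ generates $\mathcal M$ and that its weights lie in $[0,A]$. Then for any $\mathcal S$-tree and any $k\ge0$,*
$$c_1^G(\mathcal M)^k\cap[Z]=\sum_{\operatorname{depth}Y\le k}c_Y\,m_Y\,[Y],$$
*where $0\le c_Y\le(1+A)^k$, and $c_Y=1$ if $Y$ has depth $k$.*

*Proof.* Apply (3.1) $k$ times. If $Y$ has depth $j$, then $c_Y$ is the complete symmetric polynomial of degree $k-j$ in the $j+1$ weights attached to $Y$ and its ancestors. This is at most $\binom kjA^{k-j}$. ∎

Applying the lemma to several bundles in turn, and using (3.2), gives:

**Corollary 3.3.** *Let $\mathcal M_1,\dots,\mathcal M_p$ be linearized line bundles on $Z$, each generated by weight sections with weights in $[0,A]$. Then*
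$$0\le\int_Z\prod_ic_1^G(\mathcal M_i)^{k_i}\le(1+A)^{\sum k_i}\sum\Big(\prod_ic_1(\mathcal M_i)^{j_i}\cdot Z\Big),$$
*where the sum runs over all $(j_i)$ with $0\le j_i\le k_i$ and $\sum j_i=\dim Z$.*

**Definition 3.4.** For an invariant subvariety $Y\subset X$ and an equivariant class $\alpha$ on $X$, put
$$F_Y(\alpha)=\sum_{k\ge0}z^{-k-1}\int_Y\alpha\,\xi^k.$$

Write the image of $\alpha\cap[Y]$ in $\mathbf P^N$ as $p(\xi)$, where $p$ is a polynomial of degree at most $N$. Then
$$F_Y(\alpha)=p(z)/\Pi(z).\tag{3.3}$$
The coefficients of $p$ are linear combinations of the numbers $\int_Y\alpha\xi^k$, $k\le N$, with coefficients bounded in terms of $N$.

If a coordinate $x_i$ does not vanish identically on $Y$, then (3.1) gives
$$(z-w_i)\,F_Y(\alpha)=\int_Y\alpha+F_{\operatorname{div}(x_i|_Y)}(\alpha),\tag{3.4}$$
where $F$ is extended to cycles by linearity.

### Passing to the limit

**Set up of notation 3.5.** Fix $n$ and $N\le2n$. Suppose that we are given a sequence of nonsingular, nondegenerate varieties $X^n\subset\mathbf P^N$ with torus actions, such that $d\to\infty$. We suppress the index of the sequence, and we pass to a subsequence whenever a bounded quantity is required to converge.

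We may assume that every $w_i$ converges. The limits are called *clusters*; $0$ and $1$ are among them. For a cluster $\lambda$, let $u(\lambda)\ge1$ be the number of indices $i$ with $w_i\to\lambda$. Then
$$\sum_\lambda u(\lambda)=N+1\le2n+1.\tag{3.5}$$
Let $\mathcal S_\lambda$ be the set of coordinates whose weights do not tend to $\lambda$. They define a linear space $\Lambda_\lambda\subset\mathbf P^N$ of dimension $u(\lambda)-1$, and $X\not\subset\Lambda_\lambda$.

We may also assume that each ratio $b_j/\max_ib_i$ converges. Let $r$ be the least $j$ for which the limit is positive. By this choice and Lemma 2.2,
$$b_j=o(b_r)\ \ (j<r),\qquad b_j=O(b_r)\ \ (0\le j\le n),\qquad d^2=O(b_r).\tag{3.6}$$
Since $b_0=d$, we have $r\ge1$.

Let $j$ be $0$ or $r$. By Corollary 3.3, for fixed $k$,
$$\int_X\eta^j\xi^k=O(b_0+\dots+b_j)=O(b_j).$$
So by (3.3) we may assume that
$$R_j=\lim F_X(\eta^j)/b_j$$
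exists. It is a rational function with poles only at clusters, and the convergence is uniform on compact sets that avoid the clusters. Let $\mu_j(\lambda)\ge0$ be the order of the pole of $R_j$ at $\lambda$. The expansion of $R_j$ at infinity begins with $z^{-(n-j+1)}$, so
$$\sum_\lambda\mu_j(\lambda)\ge n-j+1.\tag{3.7}$$

For each cluster $\lambda$ choose an $\mathcal S_\lambda$-tree with root $X$. Its terminal nodes lie in $X\cap\Lambda_\lambda$, so they have dimension at most $n-1$.

If $\Lambda_\lambda\subset X$, we take one precaution. The members of $\mathcal S_\lambda$ generate the ideal of $\Lambda_\lambda$, so some of them form a regular system of parameters in the local ring of $X$ at the generic point of $\Lambda_\lambda$. We use these, one after another, at the nodes containing $\Lambda_\lambda$. Then $\Lambda_\lambda$ occurs at exactly one node, with multiplicity one.

Summing over the terminal nodes of dimension $q$, put
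$$s_{j,q}(\lambda)=\sum m_Y\,b_j(Y).$$
By (3.2), $s_{j,q}(\lambda)\le b_j$ for all $j$. For $j=0$ and $j=r$ we may therefore assume that
$$\sigma_{j,q}(\lambda)=\lim s_{j,q}(\lambda)/b_j$$
exists.

**Proposition 3.6.** *With notation as in 3.5:*

1. *If $\mu_r(\lambda)>0$, then $\sigma_{r,q}(\lambda)>0$ for some $q\ge r+\mu_r(\lambda)-1$.*
2. *If $\lambda\in\{0,1\}$ and $\sigma_{0,q}(\lambda)>0$, then $\mu_0(\lambda)\ge q+1$.*

*Proof.* Fix a closed disc centered at $\lambda$ that contains no other cluster, and let $\Gamma$ be its boundary. The estimates below are uniform on $\Gamma$ and in the subvarieties considered.

Let $W^p\subset X\cap\Lambda_\lambda$ be an invariant variety. Apply (3.4) along a tree with root $W$ built from all the coordinates. This writes $F_W(1)$ as a sum of $\deg W$ terms, each a product of $p+1$ factors $(z-w_i)^{-1}$. Only coordinates that are nonzero on $W$ occur, and their weights tend to $\lambda$. Thus
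$$F_W(1)=\deg W\cdot\big((z-\lambda)^{-p-1}+o(1)\big).$$

Let $j$ be $0$ or $r$, and let $Y^q$ be a terminal node of the $\mathcal S_\lambda$-tree. Expand $\eta^j\cap[Y]$ by Lemma 3.2. The nodes of depth $i$ in this expansion have total degree $b_i(Y)$, so
$$F_Y(\eta^j)=b_j(Y)\big((z-\lambda)^{-(q-j+1)}+o(1)\big)+O\Big(\sum_{i<j}b_i(Y)\Big).\tag{3.8}$$

Next apply (3.4) along the $\mathcal S_\lambda$-tree. Let $P_Y(z)$ be the product of the factors $z-w_{Y'}$, taken over the $n-q$ proper ancestors $Y'$ of $Y$. We obtain
$$F_X(\eta^j)=\sum_{Y\text{ terminal}}m_Y\,\frac{F_Y(\eta^j)}{P_Y(z)}+h(z),$$
where $h$ has poles only at weights of members of $\mathcal S_\lambda$. Far out in the sequence, $h$ is holomorphic on the disc and the functions $1/P_Y$ are uniformly bounded on it.

By (3.2) and (3.6), the error terms of (3.8) add up to $o(b_j)$. Multiply by $(z-\lambda)^k/b_j$, where $k\ge0$, and integrate over $\Gamma$. The function $h$ drops out, and we get
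$$\operatorname{Res}_\lambda\,(z-\lambda)^kR_j=\lim\sum_{Y\text{ terminal}}\frac{m_Yb_j(Y)}{b_j}\,\rho_Y,\tag{3.9}$$
where
$$\rho_Y=\operatorname{Res}_\lambda\frac{(z-\lambda)^{k+j-\dim Y-1}}{P_Y(z)}.$$
The numbers $\rho_Y$ are uniformly bounded. They vanish when $\dim Y<k+j$, and $\rho_Y=1/P_Y(\lambda)$ when $\dim Y=k+j$.

For (1), take $j=r$ and $k=\mu_r(\lambda)-1$. The left side of (3.9) is nonzero, so $\sigma_{r,q}(\lambda)>0$ for some $q\ge k+r$.

For (2), we may assume that $q$ is the largest integer with $\sigma_{0,q}(\lambda)>0$. Take $j=0$ and $k=q$. Only the nodes of dimension $q$ contribute to the limit in (3.9). Since $\lambda$ is an endpoint of $[0,1]$, the numbers $P_Y(\lambda)$ for these nodes all have the same sign, and they have absolute value at most $1$. So the limit is nonzero, and $\mu_0(\lambda)\ge q+1$. ∎

## 4. Proof of the main theorem

**Theorem 4.1.** *For every $n\ge1$ there is a number $d_0(n)$ with the following property. If $X^n\subset\mathbf P^N$ is a nonsingular variety with a torus action and $N\le2n$, then $\deg X\le d_0(n)$.*

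The linear span of $X$ is invariant, so it is enough to consider nondegenerate varieties. If the theorem fails, there is a sequence as in 3.5. We keep that notation and bound $u(\lambda)$ from below in two ways.

**Proposition 4.2.** *Let $\lambda$ be a cluster with $\mu=\mu_r(\lambda)>0$. Then:*

1. *$\mu\le n-r$.*
2. *If $\mu=1$, then $u(\lambda)\ge r+2$.*
3. *If $\mu\ge2$, then $u(\lambda)\ge2(r+\mu-1)$.*

*Proof.* By Proposition 3.6 there is $q\ge r+\mu-1$ with $\sigma_{r,q}(\lambda)>0$. Terminal nodes have dimension at most $n-1$, so $q\le n-1$. This gives (1).

Suppose first that $q>r$. We claim that $u(\lambda)\ge2q$. If not, then $\dim\Lambda_\lambda\le2q-2$. By Proposition 2.5, $L$ is then numerically proportional to $H$ on every terminal node $Y$ of dimension $q$, and so
$$b_r(Y)^2=b_{r-1}(Y)\,b_{r+1}(Y).$$
The Cauchy–Schwarz inequality and (3.6) give
$$s_{r,q}(\lambda)^2\le s_{r-1,q}(\lambda)\,s_{r+1,q}(\lambda)\le b_{r-1}b_{r+1}=o(b_r^2).$$
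This contradicts $\sigma_{r,q}(\lambda)>0$ and proves the claim. The claim implies (3), and it implies (2) when $q>r$.

It remains to treat $q=r$, where $\mu=1$. Since $\Lambda_\lambda$ contains a variety of dimension $r$, we have $u(\lambda)\ge r+1$. If equality holds, then $\Lambda_\lambda$ is itself the only terminal node of dimension $r$, and it has multiplicity one. By Lemma 2.3,
$$s_{r,r}(\lambda)=b_r(\Lambda_\lambda)\le b_{r-1}=o(b_r),$$
which is again a contradiction. ∎

These bounds suffice when $r\ge2$. For $r=1$ we also use the equivariant self-intersection formula, and we first estimate its terms.

**Lemma 4.3.** *For fixed $k$, $\displaystyle\int_X\eta\,\xi^k\,c_e^G(\mathcal N)=O(b_r)$.*

*Proof.* Let $T\subset X\times\mathbf P^N$ be the variety of pairs $(x,y)$ such that $y$ lies in the embedded tangent space to $X$ at $x$. Let $\pi:T\to X$ be the projection, and let $\zeta$ be the equivariant hyperplane class of the second factor.

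The variety $T$ is the zero scheme of a regular invariant section of $Q\boxtimes\mathcal O(1)$. Its class is therefore $\sum_ic_i^G(Q)\zeta^{e-i}$, and
$$\pi_*\zeta^{n+j}=\sum_{i\le j}h_{j-i}(w_0,\dots,w_N)\,c_i^G(Q),$$
where $h_m$ is the complete symmetric polynomial of degree $m$. This triangular system expresses each $c_j^G(Q)$ as a combination of the classes $\pi_*\zeta^{n+i}$ with bounded coefficients.

Since $c_e^G(\mathcal N)=\sum_jc_j^G(Q)\xi^{e-j}$, it suffices to bound the integrals over $T$ of finitely many monomials in $\xi$, $\eta$ and $\zeta$. By Corollary 3.3, each of these is at most a constant times the sum of the ordinary top intersection numbers of the three classes on $T$. Each such number is zero or has the form $c_j(Q)\cdot L^i\cdot H^{n-i-j}$. Lemma 2.2 and (3.6) now give the result. ∎

**Proposition 4.4.** *If $r=1$ and $\lambda\in\{0,1\}$, then $u(\lambda)\ge2\mu_1(\lambda)+1$.*

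*Proof.* Since $u(\lambda)\ge1$, we may assume that $\mu_1(\lambda)>0$. By Proposition 3.6 (1), there is $q\ge\mu_1(\lambda)$ with $\sigma_{1,q}(\lambda)>0$. By (2.1),
$$\frac{s_{0,q}(\lambda)}{b_0}\ge\frac{s_{1,q}(\lambda)}{d^2}=\frac{s_{1,q}(\lambda)}{b_1}\cdot\frac{b_1}{d^2}.$$
The last factor is bounded away from zero by (3.6). Hence $\sigma_{0,q}(\lambda)>0$, and Proposition 3.6 (2) gives
$$\mu_0(\lambda)\ge\mu_1(\lambda)+1.\tag{4.1}$$

Let $i:X\to\mathbf P^N$ be the inclusion. The self-intersection formula and the projection formula give
$$i_*1\cdot i_*\eta=i_*\big(\eta\,c_e^G(\mathcal N)\big).$$
By (3.3), this says that
$$\Pi\cdot F_X(1)\cdot F_X(\eta)-F_X\big(\eta\,c_e^G(\mathcal N)\big)$$
is a polynomial in $z$.

Divide by $b_0b_1=db_1$ and restrict to a small circle about $\lambda$. By Lemma 4.3 and (3.3), the second term tends to zero. So $(\lim\Pi)\,R_0R_1$ is a uniform limit of polynomials on the circle, and it has no pole at $\lambda$. Since $\lim\Pi$ vanishes at $\lambda$ to order exactly $u(\lambda)$,
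$$u(\lambda)\ge\mu_0(\lambda)+\mu_1(\lambda).$$
Now apply (4.1). ∎

*Proof of Theorem 4.1.* Suppose that $r\ge2$. By (3.7) and Proposition 4.2 (1), $R_r$ has poles at two or more clusters. At each of them, parts (2) and (3) of Proposition 4.2 give $u(\lambda)\ge2\mu_r(\lambda)+r$. Hence
$$\sum_\lambda u(\lambda)\ge2(n-r+1)+2r=2n+2.$$

Suppose that $r=1$. Proposition 4.2 gives $u(\lambda)\ge2\mu_1(\lambda)$ at every cluster. Proposition 4.4 improves this by one at each of the clusters $0$ and $1$. By (3.7),
$$\sum_\lambda u(\lambda)\ge2n+2.$$

In both cases we have contradicted (3.5). ∎

## 5. Applications and further remarks

**Corollary 5.1.** *Let $X^n\subset\mathbf P^N$ be a nonsingular, nondegenerate variety with $N\le2n$ and degree $d>d_0(n)$. Then:*

1. *The identity component of the stabilizer of $X$ in $PGL_{N+1}$ is unipotent.*
2. *If the linear vector field defined by a matrix $A$ is tangent to $X$, then $A$ has only one eigenvalue.*

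*Proof.* A nontrivial subtorus of the stabilizer would act nontrivially on $X$, because $X$ is irreducible and nondegenerate. This is excluded by Theorem 4.1. A connected linear algebraic group containing no nontrivial torus is unipotent, which proves (1). Its Lie algebra consists of nilpotent elements, which proves (2). ∎

**Corollary 5.2.** *Let $X^n\subset\mathbf P^N$ be a nonsingular, linearly normal variety with $N\le2n$. If the abstract variety $X$ admits a nontrivial action of $\mathbf C^*$, then $\deg X\le d_0(n)$.*

*Proof.* The line bundle $\mathcal O_X(1)$ admits a $\mathbf C^*$-linearization. So the action extends linearly to the projective space of the complete linear system, and Theorem 4.1 applies. ∎

**Example 5.3.** Let $a\ge3$, and consider the $\mathbf P^{n-1}$-bundle associated with $\mathcal O(1)^{n-1}\oplus\mathcal O(a)$ over $\mathbf P^1$. Let $v_0,v_1$ be coordinates on the base and $y_1,\dots,y_n$ coordinates on the fibers. The $2n+2$ monomials
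$$v_0y_i,\ v_1y_i\quad(1\le i\le n-1),\qquad v_0^ay_n,\ \ v_0^{a-1}v_1y_n,\ \ v_0v_1^{a-1}y_n,\ \ v_1^ay_n$$
embed this bundle in $\mathbf P^{2n+1}$. The image has degree $a+n-1$ and is invariant under an $n$-dimensional torus. Hence the hypothesis $N\le2n$ in Theorem 4.1 cannot be weakened, even for toric varieties.

**Remark 5.4.** Part of the set up 3.5 makes sense for any sequence of varieties that are not of general type. If $K_X=L-(n+1)H$ is not big, then Siu's criterion for bigness gives $b_n\le n(n+1)\,b_{n-1}$. So $1\le r\le n-1$ for any sequence contradicting Schneider's conjecture. The torus action supplies the linear spaces $\Lambda_\lambda$, which meet $X$ in large enough dimension for Proposition 2.5 to apply. We do not know a substitute for them in general.
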